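\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\LLL}{\mathsf{LLL}}
\newcommand{\Split}{\mathsf{Split}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}

\title[Splitting is complete for the distributed LLL]{Vertex splitting is complete for the distributed Lov\'{a}sz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On bounded-degree graphs, the Lov\'{a}sz Local Lemma (LLL) governs all of sublogarithmic randomized distributed computation. Chang \& Pettie (2019) conjectured that it can be solved in $O(\log \log n)$ rounds of the LOCAL model. One of its most elementary instances is vertex splitting: two-color a graph of maximum degree $\Delta$ so that every neighborhood is nearly balanced.

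We show that this instance is as hard as the general problem. Every bounded-degree LLL instance with a sufficiently strong polynomial criterion can be solved deterministically with $O(\log^* n)$ rounds and a constant number of calls to a splitting algorithm, even one which is allowed discrepancy $\Delta/\polylog \Delta$. In particular, the Chang--Pettie conjecture is equivalent to its special case for splitting.

It follows that the complexity of the LLL is insensitive to the criterion over almost its entire range. When variables lie on vertices and events depend on neighborhoods of size $d$, all criteria from $p \leq d^{-800}$ to $p \leq 2^{-d/\polylog d}$ are equivalent, whereas $p < d^{-d}$ needs only $O(\log^* n)$ rounds. We also show that two-coloring hypergraphs under the Erd\H{o}s--Lov\'{a}sz degree condition is hard for the same class.
\end{abstract}

\maketitle

\section{Introduction}
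Suppose we are given independent random variables together with some undesirable events, each of probability at most $p$ and each sharing variables with at most $d$ of the others. The Lov\'{a}sz Local Lemma (LLL) \cite{el} states that if $e p (d+1) \leq 1$, then some assignment to the variables avoids every event. Both the hypothesis and the conclusion can be checked locally, so it is natural to ask whether the assignment can also be \emph{found} locally.

We study this question in the LOCAL model \cite{linial}. Here a graph $G = (V,E)$ on at most $n$ vertices serves as a communication network. The vertices know $n$ and carry distinct $O(\log n)$-bit identifiers. In each round, they exchange messages of any size with their neighbors and compute without restriction. Throughout the paper, degrees are constants and only $n$ tends to infinity.

It is convenient to place the variables on the vertices.

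\begin{definition}
\label{lll-def}
An instance of $\LLL(d,p)$ is a graph $G$ whose closed neighborhoods have size at most $d$, with an independent random variable $X_v$ and an event $A_v$ at each vertex $v$. The event $A_v$ is determined by the variables in the closed neighborhood of $v$, and $\Pr(A_v) \leq p$. Each vertex must output a value for its variable so that no event occurs.
\end{definition}

For \emph{polynomial criteria}, of the form $p \leq d^{-\lambda}$ for a constant $\lambda$, this agrees with the usual formulation on a dependency graph up to a factor of two in $\lambda$; see Section~\ref{red-sec}.

Our subject is the following special case.

\begin{definition}
An instance of $\Split(\Delta, D)$ is a graph of maximum degree at most $\Delta$. Each vertex $u$ must output a sign $\chi(u) \in \{-1,+1\}$ so that $\bigl| \sum_{u \sim v} \chi(u) \bigr| \leq D$ for all $v$.
\end{definition}

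We call this problem \emph{vertex splitting}, and we call $D$ the \emph{discrepancy}. If the signs are drawn uniformly, Hoeffding's inequality shows that
\begin{equation}
\label{hoeff-eqn}
\Split(\Delta,D) \text{ is a special case of } \LLL \bigl( \Delta+1, \ 2 e^{-D^2/(2\Delta)} \bigr).
\end{equation}
It is a very restricted special case. The variables are unbiased bits, the constraints are linear and have the trivial fractional solution $\chi = 0$, and for $D$ close to $\Delta$ the probabilities are nearly exponentially small in the degree.

\subsection{Distributed LLL algorithms}
The LLL requires $\Omega(\log \log n)$ randomized rounds \cite{bfh} and $\Omega(\log n)$ deterministic rounds \cite{ckp}. Chang \& Pettie \cite{cp} showed that any locally checkable labeling (LCL) problem with an $o(\log n)$-round randomized algorithm is, up to a constant factor, no harder than the LLL under any fixed polynomial criterion. They conjectured that $O(\log \log n)$ rounds suffice under some polynomial criterion. The algorithm of Fischer \& Ghaffari \cite{fg} (see also \cite{ghmn}), with the network decomposition of Rozho\v{n} \& Ghaffari \cite{rg}, takes $\poly(\log \log n)$ rounds. Flin et al.~\cite{fghmn} recently obtained this bound for all degrees.

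Certain special cases are better understood. When $p$ is exponentially small in the degree, with a large enough base, $O(\log^* n)$ rounds suffice \cite{bmu, bgr}. Splitting the \emph{edges} evenly at every vertex takes $O(\log n)$ deterministic rounds \cite{ghkmsu}. Vertex splitting and its relatives are a natural next step. Bamberger et al.~\cite{bgkmu} singled out a weak form of splitting as a simple test case for the LLL, and Halld\'{o}rsson, Maus \& Nolin \cite{hmn} gave splitting algorithms which, for unbounded degree, were much faster than the general LLL algorithms then available.

This leaves two basic questions for bounded-degree graphs. Is splitting easier than the general LLL? And does the LLL become easier at some point between the polynomial and exponential criteria?

There are two lines of work in this direction. Ghaffari, Kuhn \& Maus \cite{gkm} proved that splitting is complete for the class P-SLOCAL. Their instances have polylogarithmic degree and their reductions lose polylogarithmic factors, so they do not distinguish among the complexities at issue here. Second, the amplification methods of \cite{fg, ghk, fghmn} convert a polynomial criterion into a superpolynomial one. These produce complicated events and, to our knowledge, reach only $\log(1/p) = d^{o(1)}$.

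\subsection{Our contribution and overview}
We show that splitting is no easier than the general problem, and that the criterion makes no difference until it is nearly exponential.

Our reductions are deterministic, take $O(\log^* n)$ rounds, and make $O(1)$ oracle calls on graphs which can be simulated locally. In view of the lower bounds above, they preserve round complexity up to a constant factor. We call a family of problems \emph{LLL-hard} if $\LLL(d,d^{-800})$ reduces to it for every $d \geq 2$. We call it \emph{LLL-complete} if, in addition, each of its members reduces to these LLL problems.

\bigskip

\noindent \textbf{A linear complete problem.} Our main result is the following:

\begin{theorem}
\label{split-thm}
Suppose that $41 \sqrt{\Delta \ln(\Delta+1)} \leq D(\Delta) \leq \Delta / \log^{180} \Delta$ for all $\Delta \geq \Delta_0$. Then the family $\{ \Split(\Delta, D(\Delta)) : \Delta \geq \Delta_0 \}$ is LLL-complete.
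\end{theorem}

Thus a method for balancing neighborhoods is automatically a method for avoiding arbitrary events, over arbitrary finite alphabets. Even within splitting, the theorem says that saving a polylogarithmic factor over the trivial discrepancy $\Delta$ is as hard as reaching $O(\sqrt{\Delta \log \Delta})$.

\bigskip

\noindent \textbf{Nearly exponential criteria.} Through Eq.~(\ref{hoeff-eqn}), we can raise the range of amplification from $\log(1/p) = d^{o(1)}$ to $d / \polylog d$.

\begin{theorem}
\label{crit-thm}
Suppose that $2^{-d/\log^{400} d} \leq p(d) \leq d^{-800}$ for all $d \geq d_0$. Then the family $\{ \LLL(d,p(d)) : d \geq d_0 \}$ is LLL-complete.
\end{theorem}

This is optimal up to the polylogarithmic factor in the exponent. For $p < d^{-d}$ a standard greedy algorithm takes $O(\log^* n)$ rounds (Corollary~\ref{greedy-cor}), so those problems are not LLL-hard.

\bigskip

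\noindent \textbf{The method.} As in Beck's algorithm \cite{beck}, we fix variables gradually, and postpone those belonging to an event whose conditional probability has become too large. Random choices would postpone only a small fraction of the variables. The method of conditional expectations achieves the same fraction \emph{globally}, but it does not control where the postponed variables lie.

We use splitting to achieve it in every ball of some large constant radius. If we fix a batch of variables, no two of which occur in a common event, then the potential of a ball changes by a sum of terms which each involve one variable. Keeping all these sums near their means is a linear discrepancy problem. A single event has only one such term, which is useless for balancing, but a large ball has many.

After a constant number of phases, the graph of unset variables has very small balls at this radius, and we finish by ball-carving without any oracle. This procedure consumes slightly more than a polynomial criterion, so we precede it by the amplification of \cite{fghmn}. It yields Theorem~\ref{split-thm} for discrepancy $\Delta^{0.95}$. Finally, we apply the procedure a second time, to the splitting instances it has itself generated.

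\subsection{Applications}
Our results give several equivalent forms for any complexity bound on the LLL.

\begin{corollary}
\label{equiv-cor}
Let $t(n) \geq \log^* n$ be non-decreasing, with $t(2n) = O(t(n))$. The following are equivalent for deterministic algorithms, and also for randomized algorithms:
\begin{enumerate}
\item $\LLL(d,d^{-800})$ can be solved in $O(t(n))$ rounds for every $d \geq 2$.
\item For some constant $\lambda$, $\LLL(d,d^{-\lambda})$ can be solved in $O(t(n))$ rounds for all large $d$.
\item $\LLL(d,2^{-d/\log^{400} d})$ can be solved in $O(t(n))$ rounds for all large $d$.
\item $\Split(\Delta, \Delta/\log^{180} \Delta)$ can be solved in $O(t(n))$ rounds for all large $\Delta$.
\end{enumerate}
\end{corollary}

For randomized algorithms and $t(n) = \log \log n$, statement (2) is the Chang--Pettie conjecture. So if the conjecture fails, it fails for splitting. By \cite{cp}, a randomized algorithm as in (4) would also solve, in $O(t(n))$ rounds, every LCL of sublogarithmic randomized complexity.

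In Section~\ref{hyper-sec} we consider the problem for which the LLL was invented. Erd\H{o}s \& Lov\'{a}sz \cite{el} showed that a $k$-uniform hypergraph of maximum degree at most $2^{k-3}/k$ has a two-coloring with no monochromatic edge. In the distributed version, the network is the incidence graph.

\begin{theorem}
\label{hyper-thm}
For any $k_0$, the problems of two-coloring $k$-uniform hypergraphs of maximum degree at most $2^{k - k/\log^{200} k}$, for $k \geq k_0$, form an LLL-hard family.
\end{theorem}

\subsection{Limitations of our approach.}
We point out four things that we do not show.
\begin{enumerate}
\item \textbf{Upper bounds.} Our results are equivalences. They do not determine the common complexity of these problems, and we neither prove nor refute the Chang--Pettie conjecture.

\item \textbf{Dependence on the degree.} The oracle is called on graphs of constant degree, but this constant is enormous compared to $d$. In particular, we obtain a complete \emph{family} of LCL problems rather than a single complete LCL.

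\item \textbf{Coarser splitting.} We need the relative discrepancy $D/\Delta$ to tend to zero. The proof does not cover $D = \Delta/2$, or the weak splitting problem of \cite{bgkmu} with small degrees.

\item \textbf{Dependency degree.} The parameter $d$ in Theorem~\ref{crit-thm} is the neighborhood size. In terms of the dependency degree $d' < d^2$, we reach the criterion $p \leq 2^{-\sqrt{d'}/\polylog d'}$, while the threshold of \cite{bmu, bgr} is at $2^{-d'}$.
\end{enumerate}

\subsection{Notation and conventions}
We write $\log$ for the base-two logarithm. For a vertex $v$ of $G$, we let $B(v,r)$ be the set of vertices within distance $r$ of $v$, and for a vertex set $W$ we let $B(W,r) = \bigcup_{v \in W} B(v,r)$. Balls in another graph $H$ are denoted by $B_H(v,r)$. In an instance of $\LLL(d,p)$ we have $|B(v,r)| \leq d^r$; we always assume $d \geq 2$.

Each variable has finitely many values, all of positive probability. A \emph{partial assignment} $x$ gives values to some of the variables, and $U(x)$ denotes the set of vertices whose variables remain unset. We write $\pi_v(x)$ for the conditional probability of $A_v$ given $x$. Note that if $U(x) = \emptyset$ and $\pi_v(x) < 1$ for all $v$, then $x$ is a solution.

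Randomized algorithms may fail with probability $1/n$. Asymptotic notation for rounds, distances and oracle calls hides any dependence on parameters other than $n$. We have not tried to optimize the numerical constants.

\section{Background on local reductions and amplification}

\subsection{Local reductions}
\label{red-sec}
We say that a graph $F$ is \emph{hosted} by the network $G$ if each vertex of $F$ is assigned to a vertex of $G$, each vertex of $G$ receives $O(1)$ of them, and adjacent vertices of $F$ have hosts at distance $O(1)$. Each host knows the edges and inputs at the vertices it holds. Then $F$ has $O(n)$ vertices, it inherits identifiers from $G$, and one round on $F$ costs $O(1)$ rounds on $G$.

\begin{definition}
A problem $\Pi$ \emph{reduces} to a family $\mathcal Q$ if there is a deterministic algorithm for $\Pi$ which uses $O(\log^* n)$ rounds and $O(1)$ oracle calls. Each call asks for a solution to a fixed problem of $\mathcal Q$, independent of $n$, on a hosted graph. The algorithm must succeed whichever solutions are returned.
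\end{definition}

Reductions compose. Also, for $t(n)$ as in Corollary~\ref{equiv-cor}, if each problem in $\mathcal Q$ can be solved in $O(t(n))$ rounds, then so can $\Pi$. In the randomized case, we run each call with size bound $C n$ for a large constant $C$, and take a union bound.

Let us compare Definition~\ref{lll-def} with the usual formulation, where the network is a dependency graph of maximum degree $d \geq 2$. Given such an instance, assign each variable to the event of least identifier which uses it, and combine the variables assigned to $v$ into one variable $X_v$. This gives an instance of $\LLL(d+1,p)$, and $d + 1 \leq d^2$. Conversely, an instance of $\LLL(d,p)$ has dependency graph $G^2$, whose degree is less than $d^2$.

\subsection{Sweeps and conditional expectations}
A \emph{sweep} is a sequential procedure in which every vertex takes one turn, during which it reads and modifies data within some constant distance $r$. We use two standard facts.

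\begin{observation}
\label{sweep-obs}
For constant $r$, in $O(\log^* n)$ rounds we can color $G$ with $d^r$ colors so that distinct vertices within distance $r$ get different colors. Hence any sweep can be executed, for some order of the vertices, in $O(\log^* n)$ rounds.
\end{observation}
\begin{proof}
The graph $G^r$ has constant maximum degree less than $d^r$. Linial's algorithm \cite{linial} colors it with $O(1)$ colors, and the surplus color classes can be recolored greedily, one at a time. For a sweep, take a coloring for distance $2r$ and go through its classes in order. Vertices of one class have disjoint radius-$r$ balls, so they can act simultaneously.
\end{proof}

\begin{observation}
\label{avg-obs}
For any partial assignment $x$ and any $W \subseteq U(x)$, we can set the variables of $W$ so that the resulting assignment $x'$ satisfies
$$
\pi_v(x') \leq |B(W,1)| \cdot \pi_v(x) \qquad \text{for all $v \in B(W,1)$.}
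$$
All other values $\pi_v$ are unchanged.
\end{observation}
\begin{proof}
If $\pi_v(x) = 0$, then $\pi_v(x') = 0$ for every choice. Sum the ratios $\pi_v(x')/\pi_v(x)$ over the remaining $v \in B(W,1)$. When the variables of $W$ are drawn at random, this sum has mean at most $|B(W,1)|$. Take an outcome where it is at most its mean.
\end{proof}

\begin{corollary}
\label{greedy-cor}
If $p < d^{-d}$, then $\LLL(d,p)$ can be solved deterministically in $O(\log^* n)$ rounds.
\end{corollary}
\begin{proof}
In one sweep, each vertex $u$ applies Observation~\ref{avg-obs} with $W = \{u\}$. Each $\pi_v$ changes at most $d$ times, and increases by a factor of at most $d$ each time.
\end{proof}

\subsection{Amplification}
We need the exponent amplification of Flin et al.~\cite{fghmn}. Their lemma is for arbitrary degree and uses a randomized conversion. For constant degree the same argument is deterministic; we prove this version in Appendix~\ref{amp-sec}.

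\begin{lemma}[cf.~\cite{fghmn}]
\label{amp-lem}
For $\lambda \geq 20$, the problem $\LLL(d,d^{-\lambda})$ reduces to $\LLL(d^5, (d^5)^{-\lambda^2/400})$.
\end{lemma}

\begin{corollary}
\label{amp-cor}
For any $d_0 \geq 2$, there are arbitrarily large $d$ such that $\LLL(d_0, d_0^{-800})$ reduces to $\LLL(d, d^{-\log^5 d})$.
\end{corollary}
\begin{proof}
After $i$ applications of Lemma~\ref{amp-lem}, we have $d = d_0^{5^i}$ and $\lambda = 400 \cdot 2^{2^i}$. For all large $i$, this exceeds $\log^5 d = 5^{5i} \log^5 d_0$.
\end{proof}

\section{Simulating random choices by splitting}
In this section we use splitting to choose values for many independent variables at once, so that a prescribed collection of sums stay near their means.

We consider arrays whose rows $w$ and columns $u$ are indexed by vertices of $G$. Such an array is \emph{$\Delta$-local} if each row and each column has at most $\Delta$ non-zero entries, and each non-zero entry $(w,u)$ is known to $w$ and $u$, which are at distance $O(1)$.

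\begin{proposition}
\label{weight-prop}
Let $(a_{wu})$ be a $\Delta$-local array of numbers in $[-1,1]$, and let $M \geq 1$ be a constant integer. With one call to $\Split(\Delta,D)$ for any $D \leq \Delta/M^2$, we can find signs $\chi(u)$ such that
$$
\Bigl| \sum_u a_{wu} \chi(u) \Bigr| \leq 3 \Delta / M \qquad \text{for all rows $w$.}
$$
\end{proposition}
\begin{proof}
Round each $a_{wu}$ toward zero to a multiple $\tilde a_{wu}$ of $1/M$. Form a bipartite graph $F$ with a vertex for each column $u$, hosted at $u$, and a vertex $(w,j)$ for each row $w$ and integer $j$ with $1 \leq |j| \leq M$, hosted at $w$. Join $(w,j)$ to $u$ if $\tilde a_{wu} = j/M$. Every edge of $F$ comes from a distinct non-zero entry, so $F$ has maximum degree at most $\Delta$.

Let $\chi$ be a splitting of $F$. The rounding changes each row sum by at most $\Delta/M$, and so
\[
\Bigl| \sum_u a_{wu} \chi(u) \Bigr| \leq \frac{\Delta}{M} + \sum_{1 \leq |j| \leq M} \frac{|j|}{M} \Bigl| \sum_{u \sim (w,j)} \chi(u) \Bigr| \leq \frac{\Delta}{M} + (M+1) \frac{\Delta}{M^2} \leq \frac{3 \Delta}{M}. \qedhere
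\]
\end{proof}

To pass from signs to arbitrary distributions, we use repeated halving, a standard device in discrepancy theory (see e.g.~\cite{lsv}).

\begin{lemma}
\label{select-lem}
Let $\Delta \geq 2$ and $0 < \eps \leq \min\{ 2^{-36}, 1/\log \Delta \}$. Suppose each column $u$ has a random variable $Y_u$ of finite range, and $(g_{wu})$ is a $\Delta$-local array where $g_{wu}$ is a function from the range of $Y_u$ to $[0,1]$. With $O(1)$ rounds and $O(1)$ calls to $\Split(\Delta, \eps \Delta)$, we can find a value $\xi_u$ in the range of each $Y_u$ such that
$$
\sum_u g_{wu}(\xi_u) \leq \sum_u \bE[ g_{wu}(Y_u) ] + \eps^{1/4} \Delta \qquad \text{for all rows $w$.}
$$
\end{lemma}
\begin{proof}
Let $M = \lfloor \eps^{-1/2} \rfloor$ and $\ell = \lceil 2 \log(1/\eps) \rceil$. Note that $2^{\ell} \geq \eps^{-2} \geq M^2 \log \Delta$.

Each column $u$ first chooses a list of $2^{\ell}$ values, with repetitions allowed, on which every function $g_{wu}$ has average at most $\bE[g_{wu}(Y_u)] + 1/M$. To see that such a list exists, draw its entries independently from $Y_u$. By Hoeffding's inequality, a given function violates the bound with probability at most $e^{-2^{\ell+1}/M^2} < 1/\Delta$, and there are at most $\Delta$ non-zero functions in the column.

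We now halve all the lists simultaneously, $\ell$ times. At a given step, let $m^+_{wu}$ and $m^-_{wu}$ be the averages of $g_{wu}$ over the first and second halves of the current list of $u$. Apply Proposition~\ref{weight-prop} to the $\Delta$-local array $a_{wu} = (m^+_{wu} - m^-_{wu})/2$; this is valid since $\eps \leq 1/M^2$. Column $u$ keeps the first half if $\chi(u) = +1$, and the second half otherwise. The average of $g_{wu}$ changes by exactly $a_{wu} \chi(u)$. So the sum of the averages in any row changes by at most $3 \Delta/M$.

At the end each list has a single value $\xi_u$, and each row sum exceeds its mean by at most
$$
(1 + 3 \ell) \Delta/M \leq \bigl( 8 + 12 \log(1/\eps) \bigr) \eps^{1/2} \Delta \leq \eps^{1/4} \Delta.
$$
Here we use $M \geq \eps^{-1/2}/2$, and the bound $8 + 12 z \leq 2^{z/4}$ for $z \geq 36$.
\end{proof}

\section{Thinning the unset variables}
Fix an instance of $\LLL(d,p)$. We measure progress by the growth of the graph of unset variables.

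\begin{definition}
For a partial assignment $x$, let $H_x$ be the graph on $U(x)$ in which distinct vertices are adjacent if their distance in $G$ is at most two. We say that $x$ is \emph{$(T,N)$-thin} if $|B_{H_x}(w,T)| \leq N$ for all $w \in U(x)$.
\end{definition}

The unset variables of any one event form a clique in $H_x$. If $x'$ extends $x$, then $H_{x'}$ is an induced subgraph of $H_x$. The empty assignment is $(T,d^{2T})$-thin for every $T$.

\subsection{One phase}
The next lemma is the heart of the reduction. Its important feature is that the loss $d^{13}$ in the probabilities does not depend on $T$ or $N$.

\begin{lemma}
\label{phase-lem}
Let $T,N \geq 1$ be constant integers, let $\Delta = d^2 N$, and let $0 < \eps \leq \min \{ d^{-36}, 1/\log \Delta \}$. Suppose that $x$ is $(T,N)$-thin and $\pi_v(x) \leq q$ for all $v$, where $q > 0$. With $O(\log^* n)$ rounds and $O(1)$ calls to $\Split(\Delta, \eps \Delta)$, we can extend $x$ to a $(T,N/d)$-thin assignment $x'$ with $\pi_v(x') \leq d^{13} q$ for all $v$.
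\end{lemma}
\begin{proof}
Let $U = U(x)$ and $H = H_x$; these stay fixed during the phase. For $w \in U$, let
$$
S_w = B \bigl( B_H(w,T), 1 \bigr)
$$
be the set of events adjacent to the $H$-ball around $w$. Then $|S_w| \leq d N$. Also, each vertex $v$ belongs to at most $d N$ of these sets. Indeed, if $v \in S_w$, then $w \in B_H(u,T)$ for one of the at most $d$ vertices $u \in B(v,1) \cap U$.

Set $\tau = d^5 q$. For an extension $z$ of $x$, we define the \emph{load} of $v$ and the \emph{potential} of $w$ by
$$
y_v(z) = \min \{ 1, \pi_v(z)/\tau \}, \qquad \qquad \Phi_w(z) = \sum_{v \in S_w} y_v(z).
$$
We call $v$ \emph{saturated} if $y_v(z) = 1$. For $u \in U(z)$, we write $z[u \mapsto \xi]$ for the extension which sets $X_u = \xi$. We call the value $\xi$ \emph{admissible} if $\pi_v(z[u \mapsto \xi]) \leq d^8 \tau$ for all $v \in B(u,1)$.

By Observation~\ref{sweep-obs}, we can partition $U$ into classes $C_1, \dots, C_{d^2}$ so that every set $B(v,1)$ contains at most one vertex of each class. We then run Algorithm~\ref{phase-alg}.

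\begin{algorithm}[H]
\centering
\begin{algorithmic}[1]
\State Initialize $z \leftarrow x$
\For{$j = 1, \dots, d^2$}
\State Call $u \in C_j$ \emph{active} if no vertex of $B(u,1)$ is saturated
\State For active $u$, let $Y_u$ be distributed as $X_u$ conditioned on being admissible
\State For active $u$ and $w \in U$, let $g_{wu}(\xi) = \frac{1}{d} \sum_{v \in S_w \cap B(u,1)} y_v(z[u \mapsto \xi])$
\State Apply Lemma~\ref{select-lem}, and extend $z$ by setting $X_u = \xi_u$ for all active $u$
\EndFor
\State Return $x' = z$
\end{algorithmic}
\caption{One thinning phase}
\label{phase-alg}
\end{algorithm}

We first check that the algorithm is well-defined. If $u$ is active, then $\pi_v(z) < \tau$ for all $v \in B(u,1)$. By Markov's inequality and a union bound, $X_u$ is inadmissible with probability at most $d \cdot d^{-8}$. So $Y_u$ exists, and it is within total variation distance $d^{-7}$ of $X_u$. The functions $g_{wu}$ take values in $[0,1]$. Row $w$ has at most $|S_w| \leq dN$ non-zero entries, since each set $B(v,1)$ has at most one active vertex. Column $u$ has at most $d \cdot dN$ non-zero entries, since each $v \in B(u,1)$ lies in at most $dN$ sets $S_w$. For a non-zero entry, $w$ and $u$ are within distance $2T+2$. Thus the array is $\Delta$-local.

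In each iteration, an event has at most one of its variables set, and the value is admissible. So the bound $\pi_v(z) \leq d^8 \tau = d^{13} q$ holds throughout.

Next we bound the potentials. Initially $\Phi_w \leq d N \cdot d^{-5}$. Consider one iteration, beginning at assignment $z$. For active $u$ and $v \in B(u,1)$, we have $\bE[ \pi_v(z[u \mapsto X_u]) ] = \pi_v(z)$. The load is a concave function of $\pi_v$ with values in $[0,1]$, and so
$$
\bE \bigl[ y_v(z[u \mapsto Y_u]) \bigr] \leq \bE \bigl[ y_v(z[u \mapsto X_u]) \bigr] + d^{-7} \leq y_v(z) + d^{-7}.
$$
The sets $B(u,1)$ for active $u$ are disjoint, and loads outside them do not change. After the iteration, the vertices of $S_w$ inside them have total load exactly $d \sum_u g_{wu}(\xi_u)$. By Lemma~\ref{select-lem}, and since $\eps^{1/4} \leq d^{-9}$, the potential $\Phi_w$ therefore increases by at most
$$
|S_w| \, d^{-7} + d \cdot \eps^{1/4} \Delta \leq 2 d^{-6} N.
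$$
Summing over the $d^2$ iterations gives
\begin{equation}
\label{pot-eqn}
\Phi_w(x') \leq 3 d^{-4} N \leq N/d^2.
\end{equation}

Finally, a saturated vertex remains saturated, since none of its variables can become active later. So each $u \in U(x')$ has a vertex in $B(u,1)$ which is saturated at the end. If $u \in B_H(w,T)$, this vertex lies in $S_w$. By Eq.~(\ref{pot-eqn}), the set $S_w$ has at most $N/d^2$ saturated vertices, and each of them accounts for at most $d$ vertices $u$. Hence every $w \in U(x')$ satisfies
\[
|B_{H_{x'}}(w,T)| \leq |U(x') \cap B_H(w,T)| \leq N/d. \qedhere
\]
\end{proof}

\subsection{Completing a thin assignment}
Once $\log^2 N$ is small compared to $T$, the oracle is no longer needed. We use the ball-carving procedure of \cite{ap, ls}, and assign the clusters layer by layer as in \cite{fg}. Slow growth has also been used, by other means, in Borel versions of the LLL \cite{cgmpt, by}. The point to check here is that a growth bound at the single radius $T$ limits the number of layers at every vertex.

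\begin{lemma}
\label{finish-lem}
Let $T,N \geq 1$ be constant integers, let $s = \lfloor \log N \rfloor$, and suppose $T \geq (s+1)(2s+1)$. If $x$ is $(T,N)$-thin and $\pi_v(x) < (dN)^{-(s+1)}$ for all $v$, then we can extend $x$ to a solution in $O(\log^* n)$ deterministic rounds.
\end{lemma}
\begin{proof}
Let $H = H_x$. We perform $s+1$ sweeps. Let $U_j$ be the set of unset vertices after $j$ sweeps, so $U_0 = U(x)$.

At the start of a sweep, all unset vertices are \emph{available}. If $w$ is available at its turn, let $K_r$ be the radius-$r$ ball around $w$ in the subgraph of $H$ induced on the available vertices. Choose the least $r \geq 0$ with $|K_{r+1}| \leq 2 |K_r|$. We have $r \leq s$, as otherwise $|K_{s+1}| > 2^{s+1} > N$, contradicting thinness. We call $K_r$ a \emph{cluster} and $K_{r+1} \setminus K_r$ its \emph{boundary}. We set the variables of the cluster by Observation~\ref{avg-obs}, and we make both the cluster and its boundary unavailable.

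Two clusters from the same sweep are non-adjacent in $H$, so each event is affected by at most one of them. A cluster has at most $N$ vertices. Thus each sweep multiplies $\pi_v$ by at most $dN$, and at the end $\pi_v < 1$ for all $v$. It remains to show that $U_{s+1} = \emptyset$.

The set $U_{j+1}$ is the union of the boundaries in sweep $j+1$, and each boundary is no larger than its cluster. So there is an injection from $U_{j+1}$ into $U_j \setminus U_{j+1}$ which moves each vertex by at most $2s+1$ in $H$. For any $w \in U_0$ and $\rho \geq 0$, the set $U_{j+1} \cap B_H(w,\rho)$ is disjoint from its image, and hence
$$
|U_j \cap B_H(w, \rho + 2s+1)| \geq 2 \, |U_{j+1} \cap B_H(w,\rho)|.
$$
If $w \in U_{s+1}$, then applying this $s+1$ times, starting from $\rho = 0$, gives $|B_H(w,T)| \geq 2^{s+1} > N$. This again contradicts thinness.
\end{proof}

\section{Completeness of splitting}
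We first combine the two preceding lemmas into a general reduction.

\begin{theorem}
\label{core-thm}
Let $c \geq \max\{2, \log d\}$ be an integer, and suppose $0 < \eps(\Delta) \leq \min \{ d^{-36}, 1/\log \Delta \}$ for all $\Delta \geq 2^c$. Then $\LLL(d, d^{-200 c^4})$ reduces to $\{ \Split(\Delta, \eps(\Delta) \Delta) : \Delta \geq 2^c \}$.
\end{theorem}
\begin{proof}
Let $T = 6 c^4$. Starting from the empty assignment, apply Lemma~\ref{phase-lem} successively with $N = d^{2T}, d^{2T-1}, \dots, d^{c+1}$. Each of these phases has $\Delta = d^2 N \geq 2^c$. There are fewer than $2T$ phases, so we obtain a $(T,d^c)$-thin assignment $x$ with
$$
\pi_v(x) \leq d^{26 T - 200 c^4} = d^{-44 c^4} \qquad \text{for all $v$.}
$$

We finish by Lemma~\ref{finish-lem} with $N = d^c$. Here $s \leq c \log d \leq c^2$, so $(s+1)(2s+1) \leq 6 c^4 = T$. Also $(dN)^{s+1} = d^{(c+1)(s+1)} \leq d^{4 c^3} < d^{44 c^4}$, as required.
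\end{proof}

\begin{proof}[Proof of Theorem~\ref{split-thm}]
By Eq.~(\ref{hoeff-eqn}) and the lower bound on $D(\Delta)$, each problem in the family is a special case of $\LLL(d,p)$ with $d = \Delta+1$ and $p = 2 d^{-840} \leq d^{-800}$.

For hardness, Corollary~\ref{amp-cor} allows us to begin with $\LLL(d, d^{-\log^5 d})$, where $d$ is as large as we wish. We apply Theorem~\ref{core-thm} twice.

First, take $c = 720 \lceil \log d \rceil$ and $\eps(\Delta) = \Delta^{-1/20}$. For large $d$ we have $200 c^4 \leq \log^5 d$. For $\Delta \geq 2^c \geq d^{720}$, we have $\eps(\Delta) \leq d^{-36}$ and $\eps(\Delta) \leq 1/\log \Delta$. So the problem reduces to the problems $\Split(\Delta_1, \Delta_1^{0.95})$ with $\Delta_1 \geq d$.

Now consider one such problem, and put $d_1 = \Delta_1 + 1$ and $c_1 = \lceil d_1^{1/5} \rceil$. By Eq.~(\ref{hoeff-eqn}), it is a special case of $\LLL(d_1,p_1)$ with
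$$
p_1 = 2 e^{-\Delta_1^{0.9}/2} \leq d_1^{-200 c_1^4};
$$
the inequality holds for large $d_1$ because $c_1^4 \ln d_1$ grows only as $d_1^{0.8} \ln d_1$. For large $d_1$ we also have $c_1 \geq \log d_1$ and $2^{c_1} \geq \Delta_0$. Take $\eps(\Delta) = 1/\log^{180} \Delta$. Whenever $\Delta \geq 2^{c_1}$, this satisfies $\eps(\Delta) \leq c_1^{-180} \leq d_1^{-36}$ and $\eps(\Delta) \leq 1/\log \Delta$. So Theorem~\ref{core-thm} reduces the problem to $\{ \Split(\Delta, \Delta/\log^{180} \Delta) : \Delta \geq \Delta_0 \}$. Since $D(\Delta) \leq \Delta/\log^{180} \Delta$, an oracle for $\Split(\Delta, D(\Delta))$ answers these calls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit-thm}]
Each problem in the family is a special case of $\LLL(d,d^{-800})$. Conversely, by Eq.~(\ref{hoeff-eqn}), the problem $\Split(\Delta, \Delta/\log^{180} \Delta)$ is a special case of $\LLL(d,p)$ with $d = \Delta+1$ and
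\begin{equation}
\label{crit-eqn}
p = 2 e^{-\Delta / (2 \log^{360} \Delta)} \leq 2^{-d/\log^{400} d},
\end{equation}
where the inequality holds for large $\Delta$. Now apply Theorem~\ref{split-thm} with $\Delta_0$ sufficiently large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{equiv-cor}]
Clearly (1) implies (2). Statement (2) implies (3) since $2^{-d/\log^{400} d} \leq d^{-\lambda}$ for large $d$, and (3) implies (4) by Eq.~(\ref{crit-eqn}). Finally, (4) implies (1) by Theorem~\ref{split-thm}.
\end{proof}

\section{Hypergraph two-coloring}
\label{hyper-sec}
A set is nearly balanced if it has no large monochromatic subset. We can enforce this with few hyperedges by choosing them at random.

\begin{proposition}
\label{cover-prop}
Let $\eps \in (0,1)$, and let $S$ be a set with $4k/\eps \leq |S| \leq \Delta$. There is a family of at most $2 \Delta \cdot 2^k (1+\eps/2)^{-k}$ subsets of $S$, each of size $k$, such that every $A \subseteq S$ with $|A| \geq (1+\eps)|S|/2$ contains a member of the family.
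\end{proposition}
\begin{proof}
A uniformly random $k$-subset of $S$ lies inside a given such $A$ with probability at least
$$
\Bigl( \frac{|A| - k}{|S|} \Bigr)^k \geq \Bigl( \frac{1+\eps/2}{2} \Bigr)^k =: \rho.
$$
Draw $\lceil \Delta/\rho \rceil \leq 2 \Delta/\rho$ subsets independently. The probability that some $A$ contains none of them is at most $2^{\Delta} e^{-\Delta} < 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyper-thm}]
By Theorem~\ref{split-thm}, it suffices to reduce $\Split(\Delta, \eps \Delta)$ to these problems, where $\eps = 1/\log^{180} \Delta$ and $\Delta$ is large. Let $k = \lceil \sqrt{\Delta} \rceil$, so that $k \geq k_0$ and $4k/\eps \leq \eps \Delta$.

Neighborhoods of size at most $\eps \Delta$ impose no constraint. Every vertex with a larger neighborhood $S$ finds a family as in Proposition~\ref{cover-prop}, by exhaustive search, and hosts its members as hyperedges. Consider a coloring $\chi$ with no monochromatic hyperedge. Both color classes in $S$ have size less than $(1+\eps)|S|/2$, and so $|\sum_{u \in S} \chi(u)| \leq \eps \Delta$.

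Each vertex lies in at most $\Delta$ neighborhoods. So the hypergraph has maximum degree at most
$$
2 \Delta^2 \, 2^k (1+\eps/2)^{-k} \leq 2 k^4 \, 2^{k - \eps k/2}.
$$
Since $\eps \geq (2 \log k)^{-180}$, this is at most $2^{k - k/\log^{200} k}$ for large $k$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{amp-lem}}
\label{amp-sec}
The construction follows \cite{fghmn}, with sweeps in place of their randomized subroutines. Let $k = \lfloor \lambda/20 \rfloor \geq 1$. We call a vertex set \emph{scattered} if its elements have pairwise distance at least three. For a full assignment $x$ and a vertex set $Z$, let $x^Z$ be obtained from $x$ by unsetting the variables of $B(Z,3)$. We say that $v$ is \emph{dangerous} under $x$ if
$$
\pi_v(x^Z) > d^{-5k} \qquad \text{for some $Z \subseteq B(v,4)$ with $|Z| \leq k$.}
$$
This depends only on the values of $x$ in $B(v,1)$. Let $A'_v$ be the event that $B(v,4)$ contains a scattered set of $k+1$ dangerous vertices. It is determined by the variables in $B(v,5)$. So these events form an LLL instance on the graph $G^5$, whose closed neighborhoods have size at most $d^5$.

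Let us bound their probabilities. For fixed $Z$ and a random assignment $X$, we have $\bE[\pi_v(X^Z)] = \Pr(A_v) \leq d^{-\lambda}$. There are at most $(d^4+1)^k \leq d^{5k}$ choices for $Z$. By Markov's inequality, $v$ is dangerous with probability at most $d^{10k - \lambda} \leq d^{-\lambda/2}$. The vertices of a scattered set have disjoint closed neighborhoods, so they are dangerous independently. Since $\lambda \geq 20$, we get
$$
\Pr(A'_v) \leq \bigl( d^4 \cdot d^{-\lambda/2} \bigr)^{k+1} \leq d^{-(\lambda/4)(\lambda/20)} = (d^5)^{-\lambda^2/400}.
$$

Now suppose the oracle returns an assignment $x$ avoiding all the events $A'_v$. In one sweep, compute a maximal scattered set $Z^*$ of dangerous vertices. Then $|Z^* \cap B(v,4)| \leq k$ for every $v$. We claim that
\begin{equation}
\label{amp-eqn}
\pi_v(x^{Z^*}) \leq d^{-5k} \qquad \text{for all $v$.}
\end{equation}
If $v$ is dangerous, then by maximality it is within distance two of $Z^*$. So all of its variables are unset, and $\pi_v(x^{Z^*}) \leq d^{-\lambda} \leq d^{-5k}$. If $v$ is not dangerous, let $Z = Z^* \cap B(v,4)$. The assignments $x^{Z^*}$ and $x^Z$ agree on $B(v,1)$, and $|Z| \leq k$, so Eq.~(\ref{amp-eqn}) holds by definition.

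In a second sweep, starting from $x^{Z^*}$, each $z \in Z^*$ applies Observation~\ref{avg-obs} to the variables of $B(z,3)$ which are still unset. This affects only the vertices $v \in B(z,4)$, and multiplies each such $\pi_v$ by at most $d^4$. Every $v$ is affected at most $k$ times. We end with a full assignment in which $\pi_v \leq d^{4k} \cdot d^{-5k} < 1$ for all $v$, and this is a solution. \qed

\end{document}
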